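\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ubar}{\overline{U}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{Robust Price Discrimination with an Unknown Cost Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a market designer who discloses information about buyers' valuations in order to raise buyer surplus, without knowing the seller's costs. For one buyer and an unknown constant cost, Arieli, Babichenko, Madmon and Tennenholtz bound the regret by a $\frac1e$-fraction of the optimal buyer surplus at zero cost. We prove the same bound for any number of independent buyers and for all monotone cost functions at once, which covers fixed costs, capacity constraints and auctions. The bound holds against the first-best benchmark, and it is achieved by one explicit segmentation that multiplies all information rents by a common random factor. In a large market, the constant $\frac1e$ is optimal for every prior. If the seller's cost may depend on the buyer's valuation, no constant below $1$ is possible.
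\end{abstract}

\section{Introduction}

In the model of \citet{bbm}, a \emph{seller} faces a \emph{buyer} whose valuation is drawn from a known prior. A \emph{designer} observes this valuation and commits to a signal about it, called a \emph{segmentation}. A suitable segmentation makes trade efficient and holds the seller to her no-information profit, so that the buyer receives everything else. To construct it, the designer must know the seller's cost.

\citet{abmt} remove this requirement. They let the cost be an unknown number $s\ge0$, and measure a segmentation by its \emph{regret}: the largest shortfall of buyer surplus, over all $s$, relative to a designer who knows $s$. Their main theorem bounds the regret by $U^*(0)/e$, where $U^*(0)$ is the optimal buyer surplus at zero cost. They prove that the bound is tight when the buyer has two possible valuations.

A single number describes only a small part of what a designer may not know. Consider a purchasing group that negotiates for many members. The supplier may have a setup cost, limited stock, or economies of scale. It may be cheap to serve two neighboring members together and expensive to serve a third. In each case the supplier's treatment of one member depends on what she learns about the others. The argument of \citet{abmt} guesses $s$ and uses the fact that a guess above the truth still delivers the surplus it promised. This relies on the possible costs being linearly ordered, and cost functions are not.

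Our main result (Theorem~\ref{thm:main}) is that the bound $U^*(0)/e$ survives all of this uncertainty. We allow any number of buyers with independent valuations. The seller has an arbitrary monotone cost function on allocations, possibly taking infinite values, and she runs an optimal mechanism. One segmentation has regret at most $U^*(0)/e$ for every such cost function. The guarantee holds even against the \emph{first-best benchmark}, which is the efficient surplus minus the no-information profit. The segmentation is simple. The designer draws a number $\eta\in[1/e,1]$ with density $1/\eta$, and sends signals that multiply every buyer's information rent by $\eta$. The signal about a buyer depends only on $\eta$, on his valuation and on his own prior.

In this model the constant is optimal for \emph{every} prior. With $N$ buyers of bounded valuations, the regret is at least $U^*(0)/e-O(\sqrt{N\log N})$ (Theorem~\ref{thm:lower}). With a continuum of buyers it is exactly $U^*(0)/e$ (Theorem~\ref{thm:cont}). Both lower bounds hold even if the designer can screen the seller. They use the larger class of costs, and so they do not determine the regret for one buyer with a constant cost.

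It is natural to ask whether the bound also holds when the cost depends on the buyer's valuation. We show that it does not. There are priors for which every segmentation has regret arbitrarily close to the trivial bound $U^*(0)$, even if the gains from trade are positive and increase with the valuation (Theorem~\ref{thm:inter}).

\paragraph{Techniques} We construct a path of segmentations $\sigma_\eta$, $\eta\in[0,1]$, that does not depend on the cost function. Along the path, each virtual valuation moves linearly from the true valuation ($\eta=0$) to the ironed virtual valuation of the prior, truncated at zero ($\eta=1$). The seller's profit therefore moves from the efficient surplus to her no-information profit. By the envelope theorem, it falls at a rate equal to the buyer surplus divided by $\eta$. Hence, for every cost function $C$,
\[
\text{first-best benchmark}=\int_0^1 U(\sigma_\eta,C)\,\frac{d\eta}{\eta},
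\]
where $U$ denotes buyer surplus. The measure $d\eta/\eta$ has mass one on $[1/e,1]$, and the remaining part of the integral is at most $U^*(0)/e$. The lower bounds use a random fixed cost, which turns the designer's problem into a one-dimensional pricing problem. For Theorem~\ref{thm:inter}, the adversary concentrates the gains from trade on a sparse random set of valuations, and no segment can suit many levels of sparsity at once.

\paragraph{Paper structure} Section~\ref{sec:prelim} presents the model. Section~\ref{sec:main} proves the upper bound, and Section~\ref{sec:tight} proves its tightness. Section~\ref{sec:inter} treats costs that depend on the valuation. Section~\ref{sec:ext} considers finitely many signals and generalized regret, and Section~\ref{sec:disc} concludes. The lemmas are proved in the appendix.

\subsection{Related Work}

\paragraph{Third-degree price discrimination} The closest work is \citet{abmt}, whose bound is the case of one buyer and linear costs in Theorem~\ref{thm:main}. Our basic tool comes from \citet{bhw}, who study a screening monopolist with a known convex cost. They introduce segmentations in which each valuation has the same inverse hazard rate in all segments, and identify the majorization condition that governs them. Lemma~\ref{lem:decomp} is a finite version of their construction. We prove it with the greedy procedure of \citet{bbm}, which \citet{kz} extended to known valuation-dependent costs. \citet{abmw} study a designer in a single-item auction with a known cost. They show that the first-best benchmark can be out of reach with two buyers, and they give multiplicative approximations to it.

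\paragraph{Robust pricing and contracting} The density $1/\eta$ and the adversary's distribution in Lemma~\ref{lem:pricing} go back to the pricing problem of \citet{bs}, as do their counterparts in \citet{abmt}. Unknown cost functions are studied in regulation by \citet{gs} and in procurement by \citet{bhm}, whose mechanism leaves the buyer a constant share of his utility. Randomizing over shares also appears in robust contract design \citep{pt}. In those papers the principal sets the payments. Our designer controls only information, and has to make the seller choose such a share herself, whatever her costs are.

\section{Preliminaries: Known Cost of the Seller}\label{sec:prelim}

There are $N\ge1$ buyers. The valuation $v_i$ of buyer $i$ has a full-support prior $\mu^i$ on a finite set $B^i\subset(0,\infty)$. Valuations are independent, and we write $B=\prod_iB^i$ and $\mu=\prod_i\mu^i$. An allocation is a vector $q\in[0,1]^N$, and buyer $i$ obtains $v_iq_i$ minus his payment.

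A \emph{cost function} is a nondecreasing, lower semicontinuous function $C:[0,1]^N\to[0,\infty]$ with $C(0)=0$. We denote the set of cost functions by $\mathcal C$. The model of \citet{abmt} is $N=1$ and $C(q)=sq$. Other examples are a fixed cost $F\cdot\ind\{q\neq0\}$, costs of quality $\sum_ic_i(q_i)$, and any monotone cost of the set of buyers served. Infinite values express feasibility constraints, such as $\sum_iq_i\le1$ in a single-item auction.

A segmentation is a distribution $\sigma$ over posteriors $p\in\Delta(B)$ with mean $\mu$. The seller observes $p$ and chooses a mechanism, which maps reported valuations to payments and to a lottery over allocations. She maximizes expected revenue minus expected cost, subject to dominant-strategy incentive compatibility and ex post individual rationality, both in expectation over the lottery. We fix an arbitrary measurable rule for choosing among optimal mechanisms. All results hold for every such rule.\footnote{An optimal mechanism exists by compactness. For $N=1$ and $C(q)=sq$, an optimal posted price is an optimal mechanism.}

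Let $U(\sigma,C)$ be the buyers' total expected utility, and let $U^*(C)=\sup_\sigma U(\sigma,C)$. Let $\Pi(C)$ be the seller's optimal profit under the prior, and let $W(C)=\E[\max_q\{v\cdot q-C(q)\}]$ be the efficient surplus. Since the seller can ignore the signal,
\begin{equation}\label{eq:bench}
U^*(C)\le\Ubar(C):=W(C)-\Pi(C).
\end{equation}
We call $\Ubar(C)$ the first-best benchmark.

We next recall virtual valuations. When discussing one buyer we omit his index, write his valuations as $b_1<\dots<b_n$, and put $D_j(x)=\sum_{k\ge j}x_k$ for $x\in\R^n_+$.

\begin{definition}\label{def:vv}
A nondecreasing vector $\psi\in\R_+^n$ is a \emph{virtual valuation} for a distribution $x$ if
\begin{equation}\label{eq:vv}
b_jD_j(x)\le\sum_{k\ge j}x_k\psi_k\qquad\text{for all }j\in\supp x,
\end{equation}
with equality whenever $\psi_j$ exceeds the value of $\psi$ at the preceding point of $\supp x$ (taken to be $0$ if there is no such point).
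\end{definition}

Let $\Gamma$ be the least concave nondecreasing function on $[0,1]$ that lies above the origin and the points $(D_j(\mu),b_jD_j(\mu))$. Let $\varphi_j$ be its slope between $D_{j+1}(\mu)$ and $D_j(\mu)$. We call $h_j=b_j-\varphi_j$ the \emph{information rent} of valuation $b_j$.

\begin{lemma}\label{lem:iron}
The vector $\varphi$ is a virtual valuation for $\mu$. Moreover, $h\ge0$ and
\[
\sum_j\mu_jh_j=\sum_j\mu_jb_j-\max_jb_jD_j(\mu).
\]
\end{lemma}

With several buyers, $h(v)$ and $\psi(v)$ denote the vectors whose $i$th entries are the corresponding quantities for buyer $i$ at valuation $v_i$. The next lemma is the form of the theorem of \citet{myerson} that we need.

\begin{lemma}\label{lem:myerson}
Let $p=\prod_ix^i$, and let $\psi^i$ be a virtual valuation for $x^i$ for each $i$. For every $C\in\mathcal C$, the seller's optimal profit at $p$ is $\E_p[\max_q\{\psi(v)\cdot q-C(q)\}]$. In every optimal mechanism, her expected revenue is $\E_p[\psi(v)\cdot q]$, where $q$ is the allocation of that mechanism.
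\end{lemma}

\section{Robust Price Discrimination}\label{sec:main}

The designer now chooses $\sigma$ without knowing $C$. The regret of $\sigma$ and the overall regret are
\[
R(\sigma)=\sup_{C\in\mathcal C}\{U^*(C)-U(\sigma,C)\},\qquad R=\inf_\sigma R(\sigma).
\]
Our segmentation is built one buyer at a time, using the following lemma.

\begin{lemma}\label{lem:decomp}
Consider one buyer, and let $g\in\R_+^n$ satisfy
\begin{equation}\label{eq:major}
\sum_{k\ge j}\mu_kg_k\le\sum_{k\ge j}\mu_k(b_k-b_j)\qquad\text{for all }j.
\end{equation}
Then $\mu$ is a convex combination of at most $n$ distributions $x$, each of which satisfies
\begin{equation}\label{eq:tight}
b_jD_j(x)=\sum_{k\ge j}x_k(b_k-g_k)\qquad\text{for all }j\in\supp x.
\end{equation}
The decomposition is given by an explicit procedure and is a Borel function of $g$.
\end{lemma}

Inequality \eqref{eq:vv} for $\varphi$ says that $g=h$ satisfies \eqref{eq:major}. Since $h\ge0$, so does $g=\eta h$ for every $\eta\in[0,1]$. The vector $b-\eta h=(1-\eta)b+\eta\varphi$ is nonnegative and nondecreasing. By \eqref{eq:tight}, it is a virtual valuation for every distribution in the resulting decomposition.

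\begin{definition}
For $\eta\in[0,1]$, the \emph{share segmentation} $\sigma_\eta$ applies Lemma~\ref{lem:decomp} with $g=\eta h$ to each buyer, independently across buyers. The segmentation $\sigma^*$ draws $\eta$ with density $1/\eta$ on $[1/e,1]$, announces it, and applies $\sigma_\eta$.
\end{definition}

\begin{theorem}\label{thm:main}
For every number of buyers, every product prior and every $C\in\mathcal C$,
\[
\Ubar(C)-U(\sigma^*,C)\;\le\;\frac1e\,\E\Big[\sup_{q:\,C(q)<\infty}h(v)\cdot q\Big]\;\le\;\frac{U^*(0)}{e}.
\]
In particular, $R\le R(\sigma^*)\le U^*(0)/e$.
\end{theorem}

The proof uses an elementary case of the envelope theorem \citep[see][]{ms}.

\begin{lemma}\label{lem:env}
Let $f,\gamma:[0,1]\to\R$ satisfy $f(t')\ge f(t)+(t'-t)\gamma(t)$ for all $t,t'$. Then $\gamma$ is nondecreasing and $f(t')-f(t)=\int_t^{t'}\gamma$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.}]
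Fix $C$. For $\eta\in[0,1]$ define
\[
\Phi(\eta)=\E\big[\max_q\{(v-\eta h(v))\cdot q-C(q)\}\big].
\]
Let $q_\eta$ be the random allocation that the seller implements under $\sigma_\eta$, and put $H(\eta)=\E[h(v)\cdot q_\eta]$.

Every posterior of $\sigma_\eta$ is a product distribution with virtual valuations $v-\eta h(v)$. We apply Lemma~\ref{lem:myerson} and average over posteriors. The seller's profit is $\Phi(\eta)$, and her revenue is $\E[(v-\eta h(v))\cdot q_\eta]$. Subtracting the revenue from $\E[v\cdot q_\eta]$ gives
\begin{equation}\label{eq:share}
U(\sigma_\eta,C)=\eta H(\eta).
\end{equation}
The allocation $q_\eta$ is also a candidate in the maximization that defines $\Phi(\eta')$. Therefore
\[
\Phi(\eta')\ge\E\big[(v-\eta'h(v))\cdot q_\eta-C(q_\eta)\big]=\Phi(\eta)-(\eta'-\eta)H(\eta).
\]
By Lemma~\ref{lem:env}, $H$ is nonincreasing and $\Phi(0)-\Phi(1)=\int_0^1H$. Now $\Phi(0)=W(C)$ by definition. Also $\Phi(1)=\Pi(C)$, by Lemmas~\ref{lem:iron} and~\ref{lem:myerson} applied to the prior. Hence
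\begin{equation}\label{eq:identity}
\Ubar(C)=\int_0^1H(\eta)\,d\eta .
\end{equation}
By \eqref{eq:share}, $U(\sigma^*,C)=\int_{1/e}^1H(\eta)\,d\eta$, and so
\begin{equation}\label{eq:exact}
\Ubar(C)-U(\sigma^*,C)=\int_0^{1/e}H(\eta)\,d\eta=W(C)-\Phi(1/e).
\end{equation}
Since $C(q_\eta)<\infty$ almost surely, $H(\eta)\le\E[\sup_{q:\,C(q)<\infty}h(v)\cdot q]$. This proves the first inequality.

For the second, put $u=\E[\sum_ih_i(v_i)]$. It suffices to show that
\begin{equation}\label{eq:uzero}
U^*(0)=u .
\end{equation}
Take $C=0$ and $\eta<1$. All virtual valuations are then positive, so $q_\eta=(1,\dots,1)$ and $H(\eta)=u$. Thus $U^*(0)\ge\eta u$ for all $\eta<1$ by \eqref{eq:share}, and $U^*(0)\le u$ by \eqref{eq:bench} and \eqref{eq:identity}. The last claim of the theorem follows from \eqref{eq:bench}.
\end{proof}

The proof also shows that $U^*(C)\le U^*(0)$ for all $C$, so $U^*(0)$ is the trivial bound on the regret. The middle term in the theorem adapts to constraints that the designer does not know. In a single-item auction, for instance, it is at most $\frac1e\E[\max_ih_i(v_i)]$.

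For one buyer and a constant cost $s$, Equation~\eqref{eq:exact} gives the loss of $\sigma^*$ in closed form:
\[
\Ubar(s)-U(\sigma^*,s)=\E\big[\min\{(v-s)^+,\,h(v)/e\}\big].
\]

\begin{example}
Let the prior be uniform on $\{1,2,3\}$. Then $\varphi=(0,1,3)$, $h=(1,1,0)$ and $U^*(0)=\frac23$. The segmentation $\sigma_\eta$ splits the prior into the three measures
\[
\frac{(1+\eta,\ \eta,\ \eta^2)}{3(1+\eta)},\qquad\frac{(0,\ 1,\ \eta)}{3(1+\eta)},\qquad\frac{(0,\ 0,\ 1-\eta)}{3}.
\]
In each of them, the virtual valuation is $(1-\eta,\,2-\eta,\,3)$.
\end{example}

\section{Tightness for Every Prior}\label{sec:tight}

We prove the lower bounds against a stronger designer, who may offer a \emph{menu} of segmentations. The seller then selects a most profitable one before any signal is drawn. A single segmentation is a special case.

\begin{theorem}\label{thm:lower}
Let $N\ge2$, and suppose that all valuations are at most $\bar b$. Every menu has regret at least
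\[
\frac{U^*(0)}{e}-2\bar b\sqrt{N\ln N},
\]
even if the cost is known to be a fixed cost. In particular, if the buyers share any one prior with at least two valuations, then $R/U^*(0)\to1/e$ as $N\to\infty$.
\end{theorem}

The adversary's strategy is described by the following lemma.

\begin{lemma}\label{lem:pricing}
Let $u\ge0$ and $\kappa\in(0,1)$. Let $\theta\in[\kappa,1]$ be random with $\Pr(\theta\ge t)=\kappa/t$ for $t\in[\kappa,1]$. Suppose that $P:[0,1]\to\R_+$ and $\alpha:[0,1]\to[0,1]$ satisfy $P(t')\ge P(t)+u(t'-t)\alpha(t)$ for all $t,t'$. Then
\[
\E[\theta]=\kappa\Big(1+\ln\frac1\kappa\Big),\qquad \E[\theta u\alpha(\theta)-P(\theta)]\le\kappa u .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}.}]
Write $u=U^*(0)$, $V=\sum_iv_i$ and $\bar V=\E[V]$. We may assume $u>0$. For $\theta\in[0,1]$, consider the fixed cost
\[
C_\theta(q)=(\bar V-\theta u)\cdot\ind\{q\ne0\}.
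\]
It belongs to $\mathcal C$ because $u\le\bar V$.

\textbf{The uninformed designer.} Fix a menu. Let $P(\theta)\ge0$ be the expected profit of the seller with cost $C_\theta$, and let $\alpha(\theta)$ be the probability that she chooses $q\neq0$. The seller with cost $C_{\theta'}$ can copy this seller's segmentation and mechanisms. Hence $P$ and $\alpha$ satisfy the hypothesis of Lemma~\ref{lem:pricing}. Buyer surplus is total surplus minus profit, so it is at most
\[
\E\big[(V-\bar V+\theta u)\ind\{q\ne0\}\big]-P(\theta)\le\theta u\alpha(\theta)-P(\theta)+\E[(V-\bar V)^+].
\]
The last term is at most $\frac12\sqrt{\operatorname{Var}V}\le\bar b\sqrt N/4$.

\textbf{The informed designer.} Put $\tau=\bar b\sqrt{(N\ln N)/2}$. We claim that
\[
U^*(C_\theta)\ge\theta u-\tau-\bar b.
\]
This is trivial if $\theta u\le\tau$. Otherwise, use $\sigma_\eta$ with $\eta=\theta-\tau/u\in(0,1)$. The virtual valuations $v_i-\eta h_i(v_i)$ are independent and lie in $(0,\bar b]$. By \eqref{eq:uzero}, the mean of their sum exceeds the fixed cost by exactly $\tau$. By Hoeffding's inequality, the sum is strictly above the fixed cost with probability at least $1-\exp(-2\tau^2/(N\bar b^2))=1-1/N$. On this event, Lemma~\ref{lem:myerson} forces $q=(1,\dots,1)$. Since $\sum_ih_i\le N\bar b$, we get $H(\eta)\ge u-\bar b$. The claim follows from \eqref{eq:share}.

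Now average the two bounds over the random $\theta$ of Lemma~\ref{lem:pricing}, with $\kappa=1/e$. The regret is at least
\[
\frac{2u}{e}-\tau-\bar b-\frac ue-\frac{\bar b\sqrt N}{4}\;\ge\;\frac ue-2\bar b\sqrt{N\ln N},
\]
where we used $N\ge2$. With a common prior on at least two valuations, $u$ is a positive constant times $N$. The last statement then follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Case of a Continuum of Buyers}

The error term disappears if, as in \citet{bbm}, the prior describes a unit mass of buyers. Let $\mu$ be their distribution on $b_1<\dots<b_n$. A segmentation now splits the population. In each segment, the seller chooses a distribution of posted prices, with the option of making no offer. If a total mass $Q$ buys, she pays $C(Q)$, where $C:[0,1]\to[0,\infty]$ is nondecreasing and lower semicontinuous with $C(0)=0$. The designer may use a lottery over segmentations, whose outcome the seller observes. The quantities $W,\Pi,\Ubar,U^*$ and $R$ are defined as before, and $\sigma^*$ is read as a lottery over the $\sigma_\eta$.

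Let $a_j$ denote the fraction of buyers with valuation $b_j$ who are served, and define
\[
\Phi(\eta)=\max_{a\in[0,1]^n}\Big\{\sum_j\mu_ja_j(b_j-\eta h_j)-C\Big(\sum_j\mu_ja_j\Big)\Big\}.
\]

\begin{lemma}\label{lem:cont}
Under $\sigma_\eta$, the seller's optimal profit is $\Phi(\eta)$, and every optimal pricing policy has revenue $\sum_j\mu_ja_j(b_j-\eta h_j)$. Without segmentation, her optimal profit is $\Phi(1)$.
\end{lemma}

\begin{theorem}\label{thm:cont}
With a continuum of buyers, $R=U^*(0)/e$ for every prior, and $\sigma^*$ attains this value. No menu of lotteries has a smaller regret.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cont}.}]
Use Lemma~\ref{lem:cont} in place of Lemma~\ref{lem:myerson}, with $H(\eta)=\sum_j\mu_ja_jh_j$. The proof of Theorem~\ref{thm:main} then gives \eqref{eq:share}--\eqref{eq:uzero}, and hence $R(\sigma^*)\le u/e$ for $u=U^*(0)$.

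For the lower bound, we may assume $u>0$. Let $\bar v=\sum_j\mu_jb_j$ and $C_\theta(Q)=(\bar v-\theta u)\ind\{Q>0\}$. Under $\sigma_\eta$ with $\eta<\theta$, the unique maximizer in $\Phi(\eta)$ is $a=(1,\dots,1)$, and the buyers obtain $\eta u$. Thus $U^*(C_\theta)\ge\theta u$.

Given a menu, define $P$ as in the proof of Theorem~\ref{thm:lower}, and let $\alpha(\theta)$ be the probability that $Q>0$. Whenever $Q>0$, total surplus is at most $\theta u$. Buyer surplus is therefore at most $\theta u\alpha(\theta)-P(\theta)$. Lemma~\ref{lem:pricing} with $\kappa=1/e$ shows that the regret is at least $2u/e-u/e$.
\end{proof}

\section{Costs That Depend on the Buyer's Valuation}\label{sec:inter}

So far, the cost could depend on who is served and on how much they receive, but not on their valuations. We now show that this assumption cannot be dropped.

There is one buyer, and the seller posts a price in $\{b_1,\dots,b_n\}$. Serving valuation $b_j$ costs her $c_j\in[0,b_j]$, and $m_j=b_j-c_j$ is the gain from trade. Her profit from price $b_j$ at posterior $x$ is
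\begin{equation}\label{eq:profit}
\sum_{k\ge j}x_km_k-\sum_{k\ge j}x_k(b_k-b_j).
\end{equation}
The second sum is the buyer's surplus. The trivial bound $U^*(c)\le U^*(0)$ still holds. Indeed, if $b_j$ is the monopoly price at zero cost, then $U^*(c)\le\sum_{k<j}\mu_km_k+\sum_{k\ge j}\mu_k(b_k-b_j)\le U^*(0)$.

\begin{theorem}\label{thm:inter}
For every $\varepsilon>0$ there is a prior with the following property. For every segmentation $\sigma$, there is a cost vector $c\ge0$ with $0<m_1\le\dots\le m_n$ such that
\[
U^*(c)-U(\sigma,c)\ge(1-\varepsilon)\,U^*(0).
\]
\end{theorem}

Fix an integer $d\ge12$, and put
\[
\delta=\frac1d,\qquad A=d^4,\qquad\Lambda=A^{2d^2},\qquad n=4d^3\Lambda,\qquad K=d^2\Lambda+1 .
\]
For $j=1,\dots,n$, let
\[
b_j=(\Lambda+1)K^n+K^j,\qquad\mu_j=K^{-j}/Z,
\]
where $Z$ is the normalizing constant.

The adversary draws $t$ uniformly from $\{1,\dots,d^2\}$ and sets $\ell=A^{2t}\le\Lambda$. Given $\ell$, he draws independent variables $\xi_1,\dots,\xi_n$, each equal to $(1-2\delta)\ell$ with probability $1/\ell$ and to $0$ otherwise. They have mean $1-2\delta$ and variance at most $\ell$. He then chooses
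\[
m_j=K^j(\xi_j+\delta^2).
\]
We have $0<m_j\le(\Lambda+1)K^n\le b_j$, so $c\ge0$. We also have $m_{j+1}\ge K^{j+1}\delta^2=K^j(\Lambda+\delta^2)\ge m_j$.

\begin{lemma}\label{lem:blind}
Every segmentation $\sigma$ satisfies $\E[U(\sigma,c)]\le6\delta n/Z$.
\end{lemma}

\begin{lemma}\label{lem:informed}
$\E[U^*(c)]\ge(1-5\delta)n/Z$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inter}.}]
At zero cost the seller can secure $b_1$, so $U^*(0)\le\sum_j\mu_j(b_j-b_1)\le n/Z$. By the two lemmas, for every $\sigma$ some realization of $c$ has
\[
U^*(c)-U(\sigma,c)\ge(1-11\delta)n/Z\ge(1-11\delta)U^*(0).
\]
It remains to take $d\ge11/\varepsilon$.
\end{proof}

\section{Extensions}\label{sec:ext}

Equations \eqref{eq:share} and \eqref{eq:identity} hold for every cost function, with $H$ nonincreasing and $0\le H\le U^*(0)$. We can therefore treat other problems by changing the distribution of $\eta$.

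\subsection{The Case of Finitely Many Signals}

The segmentation $\sigma^*$ uses a continuum of signals. Finitely many suffice to come close to its guarantee.

\begin{proposition}
Let $k\ge1$ and $\rho=k/(k+1)$. In both models, drawing $\eta$ uniformly from $\{\rho,\rho^2,\dots,\rho^k\}$ gives regret at most $(1+1/k)^{-k}U^*(0)$. With a continuum of buyers, no lottery over $k$ segmentations does better, for any prior.
\end{proposition}

\begin{proof}
Write $u=U^*(0)$, and assume $u>0$. Since $H$ is nonincreasing and $\rho^{l-1}-\rho^l=\rho^l/k$, the buyers obtain
\[
\frac1k\sum_{l=1}^k\rho^lH(\rho^l)\ge\int_{\rho^k}^1H\ge\Ubar(C)-\rho^ku.
\]

For the lower bound, take a lottery with probabilities $p_1,\dots,p_k$ and regret $ru$. Write the maximal revenue under its $l$th segmentation as $\bar v-y_lu$. Then $y_l\in[0,1]$, and we may assume $y_1\le\dots\le y_k$. Consider the costs $C_\theta$ from the proof of Theorem~\ref{thm:cont}, for which $U^*(C_\theta)\ge\theta u$. The $l$th segmentation gives the buyers nothing if $\theta<y_l$, and at most $y_lu$ otherwise.

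Put $z_l=r+\sum_{l'\le l}p_{l'}y_{l'}$, so that $z_0=r\ge0$. Letting $\theta\uparrow y_l$ gives $y_l\le z_{l-1}$, which is also true when $y_l=0$. Hence $z_l\le(1+p_l)z_{l-1}$. Taking $\theta=1$ gives $z_k\ge1$. Therefore $1\le r\prod_l(1+p_l)\le r(1+1/k)^k$.
\end{proof}

For $k=1$, the segmentation $\sigma_{1/2}$ treats the buyers independently, uses at most $|B^i|$ signals for buyer $i$, and has regret at most $U^*(0)/2$. With a continuum of buyers, $U^*(0)/2$ is exactly the regret of a designer who cannot use lotteries.

\subsection{The Case of Generalized Regret}

For $\lambda\in(0,1)$, define
\[
R_\lambda=\inf_\sigma\sup_C\{\lambda U^*(C)-(1-\lambda)U(\sigma,C)\}.
\]
\citet{abmt} prove the following upper bound for one buyer and constant costs.

\begin{proposition}
In both models, $R_\lambda\le\lambda e^{-(1-\lambda)/\lambda}U^*(0)$. With a continuum of buyers, equality holds for every prior.
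\end{proposition}

\begin{proof}
Put $u=U^*(0)$, $T=(1-\lambda)/\lambda$ and $\kappa=e^{-T}$. Draw $\eta$ with density $1/(T\eta)$ on $[\kappa,1]$. The resulting $\sigma$ satisfies
\[
(1-\lambda)U(\sigma,C)=\lambda\int_\kappa^1H\ge\lambda(\Ubar(C)-\kappa u).
\]
For the lower bound, repeat the proof of Theorem~\ref{thm:cont} with this $\kappa$. It gives $R_\lambda\ge\lambda\kappa(1+T)u-(1-\lambda)\kappa u=\lambda\kappa u$.
\end{proof}

\section{Discussion}\label{sec:disc}

A designer who knows nothing about the seller's technology has the same guarantee, $U^*(0)/e$, as one who is missing a single cost parameter. He needs only each buyer's prior and valuation, and one public random number. In a large market this guarantee is optimal for every prior, and asking the seller about her costs does not improve it. What the designer does need to know is that the cost does not vary with the buyers' valuations.

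\paragraph{Future directions} Three questions remain open here. First, our construction uses independence across buyers, and we have no bound for correlated valuations. Second, for a fixed number of buyers, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the regret only up to an additive $O(\bar b\sqrt{N\log N})$. Third, the cost vectors in Theorem~\ref{thm:inter} need not be monotone. We do not know the best constant under adverse selection, where $c_1\le\dots\le c_n$.

\begin{thebibliography}{99}

\bibitem[Alijani et~al.(2022)]{abmw}
R.~Alijani, S.~Banerjee, K.~Munagala, and K.~Wang.
The limits of an information intermediary in auction design.
In \emph{ACM Conference on Economics and Computation}, 2022. arXiv:2009.11841.

\bibitem[Arieli et~al.(2024)]{abmt}
I.~Arieli, Y.~Babichenko, O.~Madmon, and M.~Tennenholtz.
Robust price discrimination. arXiv:2401.16942, 2024.

\bibitem[Bergemann et~al.(2015)]{bbm}
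D.~Bergemann, B.~Brooks, and S.~Morris.
The limits of price discrimination.
\emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Bergemann et~al.(2025)]{bhm}
D.~Bergemann, T.~Heumann, and S.~Morris.
Procurement without priors: A simple mechanism and its notable performance. arXiv:2512.09129, 2025.

\bibitem[Bergemann et~al.(2024)]{bhw}
D.~Bergemann, T.~Heumann, and M.~C. Wang.
Screening and segmenting: A consumer surplus perspective. arXiv:2401.12366, 2024.

\bibitem[Bergemann and Schlag(2008)]{bs}
D.~Bergemann and K.~H. Schlag.
Pricing without priors.
\emph{Journal of the European Economic Association}, 6(2--3):560--569, 2008.

\bibitem[Guo and Shmaya(2025)]{gs}
Y.~Guo and E.~Shmaya.
Robust monopoly regulation.
\emph{American Economic Review}, 115(2), 2025.

\bibitem[Kartik and Zhong(2023)]{kz}
N.~Kartik and W.~Zhong.
Lemonade from lemons: Information design and adverse selection. arXiv:2305.02994, 2023.

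\bibitem[Milgrom and Segal(2002)]{ms}
P.~Milgrom and I.~Segal.
Envelope theorems for arbitrary choice sets.
\emph{Econometrica}, 70(2):583--601, 2002.

\bibitem[Myerson(1981)]{myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Peng and Tang(2024)]{pt}
B.~Peng and Z.~G. Tang.
Optimal robust contract design.
In \emph{ACM Conference on Economics and Computation}, 2024.

\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:iron}}

\begin{proof}
Write $D_j=D_j(\mu)$, and put $D_{n+1}=0$ and $b_{n+1}=b_n$. The function $\Gamma$ starts at the origin and follows the upper concave hull of the points $(D_j,b_jD_j)$ until it first reaches their maximal height. After that it is constant. Hence $0\le\varphi_1\le\dots\le\varphi_n$ and
\[
\sum_{k\ge j}\mu_k\varphi_k=\Gamma(D_j)\ge b_jD_j.
\]
If $j\ge2$ and $\varphi_j>\varphi_{j-1}$, then $\Gamma$ has a kink at $D_j$, so equality holds. If $\varphi_1>0$, then the maximal height is first reached at $D_1=1$, so equality holds for $j=1$. Thus $\varphi$ is a virtual valuation. The formula for $\sum_j\mu_jh_j$ follows from $\Gamma(1)=\max_jb_jD_j$.

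Finally, if $\varphi_j>0$, then $\varphi_j$ is the slope between two of the points, with indices $l\le j<k$. Since $b_k\ge b_l$,
\[
\varphi_j=\frac{b_lD_l-b_kD_k}{D_l-D_k}\le b_l\le b_j .
\]
Hence $h\ge0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:myerson}}

\begin{proof}
Fix a mechanism, a buyer and the reports of the others. Let $q_j$ and $t_j$ be this buyer's expected allocation and payment at $b_j$, and put $q_0=0$. Incentive compatibility makes $q_j$ nondecreasing. The downward incentive constraints and individual rationality at $b_1$ give
\[
t_j\le\sum_{k\le j}b_k(q_k-q_{k-1}).
\]
Conversely, for any nondecreasing $q$, the payments on the right are incentive compatible and individually rational.

Inequality \eqref{eq:vv} also holds for $j\notin\supp x$. Indeed, either $D_j(x)=0$, or moving to the next point of the support raises the left side and leaves the right side unchanged. Therefore
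\begin{equation}\label{eq:rev}
\sum_jx_jt_j\le\sum_k(q_k-q_{k-1})\,b_kD_k(x)\le\sum_jx_j\psi_jq_j .
\end{equation}
By independence, the revenue of any mechanism is at most $\E_p[\psi(v)\cdot q]$. Its profit is thus at most $\E_p[\max_q\{\psi(v)\cdot q-C(q)\}]$.

We now attain this bound. For $z\in\R_+^N$, choose a maximizer $q^*(z)$ of $z\cdot q-C(q)$ such that $q_i^*(z)=0$ whenever $z_i=0$. This is possible because $C$ is lower semicontinuous and nondecreasing. Adding the optimality inequalities at two vectors that differ only in coordinate $i$ shows that $q^*_i$ is nondecreasing in $z_i$.

Let $\tilde\psi^i(b)$ be the value of $\psi^i$ at the largest point of $\supp x^i$ that is at most $b$, and let it be $0$ if there is none. Use the allocation $q^*(\tilde\psi(v))$ with the maximal payments above. For each buyer, $q_k>q_{k-1}$ can occur only at points where Definition~\ref{def:vv} requires equality. Both inequalities in \eqref{eq:rev} are then equalities, and the bound is attained.

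Every optimal mechanism attains the same bound, so its revenue must equal $\E_p[\psi(v)\cdot q]$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:decomp}}

\begin{proof}
Define the linear functions $L_j(x)=\sum_{k\ge j}x_k(b_k-b_j-g_k)$. Then \eqref{eq:major} reads $L_j(\mu)\ge0$, and \eqref{eq:tight} reads $L_j(x)=0$. Let $\nu\ge0$ be a nonzero vector with support $S$, such that $L_j(\nu)\ge0$ for all $j\in S$. Initially $\nu=\mu$.

At $j=\max S$ we have $L_j(\nu)=-\nu_jg_j$, so $g_j=0$. Let $t$ be the smallest index in $S$ with $g_t=0$. We construct $x$ with support $\{j\in S:j\le t\}$. Set $x_t=1$, and proceed downward by
\[
x_j=\frac{(b_{j^+}-b_j)\,D_{j^+}(x)}{g_j},
\]
where $j^+$ is the successor of $j$ in $S$. We have $L_j(x)=0$ for $j\ge t$. For $j\in S$ with $j<t$,
\[
L_j(x)-L_{j^+}(x)=(b_{j^+}-b_j)D_{j^+}(x)-x_jg_j=0.
\]
Hence $L_j(x)=0$ for all $j\in S$.

Subtract from $\nu$ the largest multiple of $x$ that keeps it nonnegative. This shrinks the support and does not change $L_j$ for $j\in S$, so the step can be repeated. After at most $n$ steps nothing remains. Normalizing the subtracted vectors gives the decomposition. The procedure uses only arithmetic operations and comparisons, so its output is Borel in $g$.
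\end{proof}

\subsection{Proof of Lemma \ref{lem:env}}

\begin{proof}
For $t<t'$, applying the hypothesis in both directions gives
\[
(t'-t)\gamma(t)\le f(t')-f(t)\le(t'-t)\gamma(t').
\]
Thus $\gamma$ is nondecreasing, and hence Riemann integrable. Summing these inequalities over finer and finer partitions proves the formula.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pricing}}

\begin{proof}
The variable $\theta$ has density $\kappa/t^2$ on $[\kappa,1)$ and an atom of mass $\kappa$ at $1$. This gives its mean, and also
\[
\E[\theta\alpha(\theta)]=\kappa\alpha(1)+\int_\kappa^1\frac{\kappa\alpha(t)}{t}\,dt .
\]
The second claim is trivial if $u=0$. Otherwise, Lemma~\ref{lem:env} and $P(0)\ge0$ give $P(\theta)\ge u\int_0^\theta\alpha$. Therefore
\[
\E[P(\theta)]\ge u\int_0^1\alpha(t)\Pr(\theta\ge t)\,dt\ge u\int_\kappa^1\frac{\kappa\alpha(t)}{t}\,dt .
\]
Subtracting yields $\E[\theta u\alpha(\theta)-P(\theta)]\le\kappa u\alpha(1)\le\kappa u$.
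\end{proof}

\subsection{Proof of Lemma \ref{lem:cont}}

\begin{proof}
Put $\psi=b-\eta h$, taking $\eta=1$ in the case of no segmentation. In both cases, $\psi$ is a virtual valuation for every segment $x$. Raising a price to the next valuation does not change who buys, so it suffices to consider prices in $\{b_1,\dots,b_n\}$. If $q_j$ is the probability that the price in $x$ is at most $b_j$, then the revenue in $x$ is the middle term of \eqref{eq:rev}. Summing over segments, the revenue is at most $\sum_j\mu_ja_j\psi_j$, and the profit is at most $\Phi(\eta)$.

To attain this bound, take a maximizer $a$ in $\Phi(\eta)$. Move served mass toward larger values of $\psi$, equalize $a$ on each level set of $\psi$, and set $a_j=0$ where $\psi_j=0$. None of these steps lowers the objective. We may therefore assume that $a_j$ is a nondecreasing function of $\psi_j$ that vanishes at $0$.

Draw a price that is at most $b_j$ with probability $a_j$, making no offer with probability $1-a_n$. Without segmentation, this price has atoms only where $\varphi$ jumps, so \eqref{eq:vv} holds with equality at each of them. Under $\sigma_\eta$, round the price up to the support of each segment, making no offer if it exceeds the support. This does not change who buys, and \eqref{eq:tight} applies at every price used. In both cases the profit is $\Phi(\eta)$.

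Every optimal policy attains the same bound, so its revenue equals $\sum_j\mu_ja_j\psi_j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:blind}}

\begin{proof}
Fix a posterior $x$, and put
\[
y_k=x_k/\mu_k,\qquad Y=\sum_ky_k,\qquad Y_j=\sum_{k>j}y_k.
\]
The buyer's surplus at price $b_j$, multiplied by $Z$, is
\[
S_j=\sum_{k>j}y_k(1-K^{j-k})\in[(1-\delta)Y_j,\;Y_j].
\]
Let $b_J$ be the price chosen by the seller. The price $b_n$ gives a nonnegative profit, so \eqref{eq:profit} implies
\begin{equation}\label{eq:chosen}
(1-\delta)Y_J\le\delta^2Y+\sum_{k\ge J}y_k\xi_k .
\end{equation}

Given $\ell$, call an index $k$ \emph{large} if $y_k>AY/\ell$, \emph{small} if $y_k\le Y/(A\ell)$, and \emph{medium} otherwise. We bound the three groups separately.

\textbf{Large indices.} There are at most $\ell/A$ of them. Hence the event $\mathcal B$ that some large index has $\xi_k\ne0$ has probability at most $1/A$.

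\textbf{Medium indices.} Let $X_1=\sum_{k\text{ medium}}y_k\xi_k$. An index is medium exactly when $y_k/Y\in(A^{-2t-1},A^{-2t+1}]$. This holds for at most one of the $d^2$ values of $t$, so $\E[X_1]\le\delta^2Y$.

\textbf{Small indices.} Let
\[
X_2=\max_j\Big|\sum_{k\ge j,\ k\text{ small}}y_k\big(\xi_k-(1-2\delta)\big)\Big|.
\]
By Doob's $L^2$ maximal inequality,
\[
\E[X_2\mid\ell]\le2\Big(\ell\sum_{k\text{ small}}y_k^2\Big)^{1/2}\le\frac{2Y}{\sqrt A}=2\delta^2Y .
\]

If $J$ is small, then $y_J\le\delta^2Y$. Outside $\mathcal B$ we therefore have
\[
\sum_{k\ge J}y_k\xi_k\le X_1+X_2+(1-2\delta)Y_J+\delta^2Y .
\]
Together with \eqref{eq:chosen}, this gives $\delta Y_J\le2\delta^2Y+X_1+X_2$. On $\mathcal B$ we use $S_J\le Y$. Altogether,
\[
\E[S_J]\le Y/A+5\delta Y\le6\delta Y.
\]
Under any segmentation, each $y_k$ has mean $1$, so $Y$ has mean $n$. Averaging over posteriors and dividing by $Z$ completes the proof.
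\end{proof}

\subsection{Proof of Lemma \ref{lem:informed}}

\begin{proof}
Let $n'=(1-\delta)n$, which is an integer. Let $\mathcal E$ be the event that
\[
\Big|\sum_{k=j}^{n'}\big(\xi_k-(1-2\delta)\big)\Big|\le\frac{\delta n}{2}\qquad\text{for all }j\le n' .
\]
By Kolmogorov's maximal inequality, applied conditionally on $\ell$, the event $\mathcal E$ fails with probability at most $n\Lambda/(\delta n/2)^2=\delta$.

On $\mathcal E$, put $g_k=K^k\xi_k$ for $k\le n'$ and $g_k=0$ otherwise. Condition \eqref{eq:major} is trivial for $j>n'$. For $j\le n'$, after multiplication by $Z$, it follows from
\[
\sum_{k=j}^{n'}\xi_k\le(1-2\delta)(n'-j)+1+\frac{\delta n}2\le(1-\delta)(n-j)\le\sum_{k>j}(1-K^{j-k}).
\]
The middle step uses $n-n'=\delta n\ge4$ and $\delta\le\frac14$.

Take the segmentation given by Lemma~\ref{lem:decomp}. In each segment $x$, Equations \eqref{eq:tight} and \eqref{eq:profit} show that a price $b_j$ in the support earns $\sum_{k\ge j}x_k(m_k-g_k)$. Since $m_k>g_k$, this is positive and strictly decreasing along the support. A price outside the support earns zero, or less than the next price in the support. The seller therefore charges the lowest valuation in the segment, and by \eqref{eq:tight} the buyer obtains $\sum_kx_kg_k$. Hence, on $\mathcal E$,
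\[
Z\,U^*(c)\ge\sum_{k\le n'}\xi_k\ge(1-2\delta)(1-\delta)n-\frac{\delta n}{2}\ge(1-4\delta)n .
\]
Since $U^*(c)\ge0$ always, we conclude that $Z\,\E[U^*(c)]\ge(1-\delta)(1-4\delta)n\ge(1-5\delta)n$.
\end{proof}

\end{document}
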